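\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vt}{\mathbf{t}}

\begin{document}
\title{\bf\Large The chromatic threshold of generalized triangles\\ of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
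By theorems of Andr\'asfai--Erd\H{o}s--S\'os and Thomassen, triangle-free graphs of large minimum degree have small chromatic number. For the $r$-uniform generalized triangle $T_r$, the Andr\'asfai--Erd\H{o}s--S\'os theorem has analogues when $r\le 4$ and fails when $r\in\{5,6\}$. For $r\ge 7$ even the Tur\'an density $\pi(T_r)$ is unknown.

We show that a minimum degree theorem nevertheless holds in every sufficiently large uniformity, and we determine the width of its range up to a constant factor: the chromatic threshold of $T_r$ is
\[
\delta_\chi(T_r)=\left(1-\Theta\left(\frac{\log r}{r}\right)\right)\pi(T_r).
\]
In particular, $\delta_\chi(T_r)=(2/\ee+o(1))r^{-2}$. Minimum degree $(1-\frac{\ln r}{2r})\pi(T_r)\binom{n}{r-1}$ forces chromatic number at most $2^{r^{O(1)}}$, and exponentially many colors can be needed.

\medskip
\noindent\textbf{Keywords:} Andr\'asfai--Erd\H{o}s--S\'os theorem, chromatic threshold, generalized triangle, entropy
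\end{abstract}

\section{Introduction}\label{SEC:intro}

An \textbf{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite vertex set $V(\cH)$. Its \textbf{minimum degree} $\delta(\cH)$ is the least number of edges through a vertex. Its \textbf{chromatic number} $\chi(\cH)$ is the least number of colors in a vertex coloring with no monochromatic edge.

Let $\cF$ be a family of $r$-graphs. We call $\cH$ \textbf{$\cF$-free} if no subgraph of $\cH$ belongs to $\cF$. The \textbf{Tur\'an density} $\pi(\cF)$ is the limit, as $n\to\infty$, of the largest value of $|\cH|/\binom nr$ over $n$-vertex $\cF$-free $r$-graphs. The \textbf{chromatic threshold} $\delta_\chi(\cF)$ is the infimum of those $\gamma$ for which the $\cF$-free $r$-graphs with $\delta(\cH)\ge\gamma\binom{|V(\cH)|}{r-1}$ have bounded chromatic number. Clearly $\delta_\chi(\cF)\le\pi(\cF)$.

For the triangle these parameters are well understood. Andr\'asfai--Erd\H{o}s--S\'os~\cite{AES74} proved that a triangle-free graph with minimum degree above $2n/5$ is bipartite. A construction of Hajnal (see~\cite{ES73}) and a theorem of Thomassen~\cite{Tho02} give $\delta_\chi(K_3)=1/3$, whereas $\pi(K_3)=1/2$. Allen--B\"ottcher--Griffiths--Kohayakawa--Morris~\cite{ABGKM13} later found the chromatic threshold of every graph.

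The \textbf{generalized triangle} $T_r$ is the $r$-graph with the three edges
\[
\{1,\dots,r-1,r\},\qquad \{1,\dots,r-1,r+1\},\qquad \{r,r+1,\dots,2r-1\}.
\]
Thus $T_2=K_3$ and $T_3=F_5$. It belongs to the family $\Sigma_r$ of all $r$-graphs with three edges $A,B,C$ such that $|A\cap B|=r-1$ and $A\triangle B\subseteq C$. The Tur\'an problem for $T_r$ and $\Sigma_r$ has been solved for $r=3$~\cite{Bol74,FF83}, for $r=4$~\cite{Sid87,Pik08}, and for $r\in\{5,6\}$~\cite{FF89,NY17}. It is open for every $r\ge7$, although Frankl--F\"uredi~\cite{FF89} showed that
\begin{equation}\label{equ:FF}
\pi(T_r)=\pi(\Sigma_r)=\left(1+O\left(\frac1r\right)\right)\frac{2}{\ee r^2}.
\end{equation}

Much less is known under minimum degree conditions. Theorems of Andr\'asfai--Erd\H{o}s--S\'os type hold for $r\in\{3,4\}$ (see~\cite{LMR23}), and Liu--Ren--Wang~\cite{LRW24} found the optimal one for $r=3$: every large $F_5$-free $3$-graph with minimum degree above $4n^2/45$ is $3$-partite. Balogh--Butterfield--Hu--Lenz--Mubayi~\cite{BBHLM16}, who introduced chromatic thresholds for hypergraphs, proved that $6/49\le\delta_\chi(F_5)\le(\sqrt{41}-5)/8$. Recently Gishboliner--Wei~\cite{GW26} characterized the hypergraphs whose chromatic threshold is zero.

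Liu--Ren--Wang propose studying both the structure of dense hypergraphs without generalized triangles and higher uniformities, and they point out two obstacles to the latter. For $r\in\{5,6\}$, Pikhurko~\cite{Pik08} observed that the analogue of the Andr\'asfai--Erd\H{o}s--S\'os theorem is false. For $r\ge7$, the extremal hypergraphs are unknown. It is therefore not clear that minimum degree close to the Tur\'an density bounds the chromatic number at all. We prove that it does when $r$ is large, and we determine how close the degree must be.

\begin{theorem}\label{THM:main}
There is an absolute constant $C$ such that for all sufficiently large $r$,
\[
\left(1-\frac{C\ln r}{r}\right)\pi(T_r)\le\delta_\chi(\Sigma_r)\le\delta_\chi(T_r)\le\left(1-\frac{\ln r-C}{r}\right)\pi(T_r).
\]
\end{theorem}

In particular, $\delta_\chi(T_r)<\pi(T_r)$ for all large $r$, and both are asymptotic to $2/(\ee r^2)$. The upper bound is the case $s=r$ of the following result, which holds for every $r\ge4$ and bounds the number of colors explicitly.

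\begin{theorem}\label{THM:upper}
Let $r\ge4$, $2\le s\le r$ and $\varepsilon\in(0,1)$, and let $n$ be sufficiently large. Suppose that $\cH$ is an $n$-vertex $T_r$-free $r$-graph with
\[
\delta(\cH)\ge\left(\frac{s^{-1/(r-1)}}{\ee\binom{r-2}{2}}+\varepsilon\right)\binom{n}{r-1}.
\]
Then $V(\cH)$ has a coloring with $2^{O(r^9/\varepsilon^6)}$ colors in which no edge contains $s$ vertices of the same color.
\end{theorem}

Two constructions complement Theorem~\ref{THM:upper}.

\begin{theorem}\label{THM:lower}
There is an absolute constant $C$ such that the following hold for all sufficiently large $r$.
\begin{enumerate}[label=(\roman*)]
\item There are $\Sigma_r$-free $r$-graphs $\cH$ of arbitrarily large order $n$ with
\[
\delta(\cH)\ge\left(1-\frac{C}{r}\right)\frac{2}{\ee r^2}\binom{n}{r-1}
\quad\text{and}\quad \chi(\cH)\ge2^{r/20}.
\]
\item For every $k$, there are $\Sigma_r$-free $r$-graphs $\cH$ of arbitrarily large order $n$ with
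\[
\delta(\cH)\ge\left(1-\frac{C\ln r}{r}\right)\frac{2}{\ee r^2}\binom{n}{r-1}
\quad\text{and}\quad \chi(\cH)\ge k.
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.}
Fix a large $r$ and consider large $T_r$-free $r$-graphs with minimum degree at least $(1-\frac{\ln r}{2r})\pi(T_r)\binom{n}{r-1}$. By~\eqref{equ:FF}, Theorem~\ref{THM:upper} with $\varepsilon=r^{-3}$, and Theorem~\ref{THM:lower}(i), their largest chromatic number lies between $2^{r/20}$ and $2^{O(r^{27})}$. We do not determine the constant in front of $\ln r/r$ in Theorem~\ref{THM:main}, and that theorem says nothing about small $r$.

\medskip
The term $\ln r/r$ has the following source. The links of the $r$ vertices of an edge are almost disjoint. If these vertices look alike with respect to a bounded partition of the vertex set, then each link fills at most about a $1/r$ fraction of any product of parts. The Loomis--Whitney inequality turns this into a loss of a factor $r^{-1/(r-1)}$ in the size of the link. Conversely, separating $r$ links takes only $O(\log r)$ bits of information, and we show how to store them at a relative cost of $O(1/r)$ each.

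Section~\ref{SEC:prelim} collects the tools we use. In Section~\ref{SEC:proofs} we derive Theorems~\ref{THM:main} and~\ref{THM:upper} from Theorem~\ref{THM:lower} and a key proposition, which is proved in Section~\ref{SEC:key}. Sections~\ref{SEC:prep} and~\ref{SEC:lower} contain the constructions. Section~\ref{SEC:remarks} gives a further result and two problems.

\section{Preliminaries}\label{SEC:prelim}

All constants implied by $O(\cdot)$ are absolute unless stated otherwise. We write $D+x$ for the result of adding an element $x$ to a set or multiset $D$.

\subsection{Graphs}

For vertex sets $S,S'$ of a graph $G$, let $e_G(S,S')$ count the pairs $(x,y)\in S\times S'$ with $xy\in G$. We use the weak regularity lemma in its equitable form.

\begin{theorem}[\cite{FK99}]\label{THM:FK}
Let $\eta\in(0,1)$ and let $G$ be a graph on $n$ vertices, with $n$ sufficiently large. There is a partition $V(G)=V_1\cup\dots\cup V_k$ into parts whose sizes differ by at most one, with $1/\eta\le k\le2^{O(\eta^{-2})}$, such that the densities $d_{ij}\coloneqq e_G(V_i,V_j)/(|V_i||V_j|)$ satisfy
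\[
\Big|e_G(S,S')-\sum_{i,j\in[k]}d_{ij}|S\cap V_i||S'\cap V_j|\Big|\le\eta n^2
\quad\text{for all } S,S'\subseteq V(G).
\]
\end{theorem}

\subsection{Hypergraphs}

Let $\cH$ be an $r$-graph. The \textbf{link} of a vertex $v$ is $L_\cH(v)\coloneqq\{E\setminus\{v\}\colon v\in E\in\cH\}$. The \textbf{neighborhood} of an $(r-1)$-set $D$ is $N_\cH(D)\coloneqq\{x\colon D+x\in\cH\}$. Note that $\cH$ is $\Sigma_r$-free iff no edge contains two vertices of one neighborhood.

Define a graph $G_\cH$ on $V(\cH)$ by joining $x$ and $y$ if, for every $(r-1)$-set $D$ avoiding $x$ and $y$, some edge of $\cH$ contains $\{x,y\}$ and is disjoint from $D$.

\begin{fact}\label{FACT:basic}
Let $r\ge3$ and let $\cH$ be an $n$-vertex $T_r$-free $r$-graph. Then
\begin{enumerate}[label=(\roman*)]
\item every neighborhood $N_\cH(D)$ is independent in $G_\cH$,
\item at most $r^3n^{r-1}/(r-1)!$ edges of $\cH$ are not cliques of $G_\cH$, and
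\item $|L_\cH(u)\cap L_\cH(u')|\le rn^{r-2}$ whenever $u\ne u'$ lie in a common edge.
\end{enumerate}
\end{fact}
\begin{proof}
If $x,y\in N_\cH(D)$ were adjacent in $G_\cH$, then $D+x$, $D+y$ and an edge through $\{x,y\}$ disjoint from $D$ would form $T_r$. This proves (i). If $xy\notin G_\cH$, then some $(r-1)$-set avoiding $x$ and $y$ meets all edges through $\{x,y\}$, so there are at most $(r-1)\binom{n}{r-3}$ such edges. Summing over pairs gives (ii). For (iii), every member of $L_\cH(u)\cap L_\cH(u')$ must meet a fixed edge through $\{u,u'\}$.
\end{proof}

\begin{theorem}[\cite{LW49}]\label{THM:LW}
Let $S$ be a subset of density $\rho$ of a finite product $V_1\times\dots\times V_q$. Let $\sigma_j$ be the density of the projection of $S$ in $\prod_{l\ne j}V_l$. Then $\sigma_1\cdots\sigma_q\ge\rho^{q-1}$.
\end{theorem}

For a prime $p$, let $\mathcal X$ be the set of partial functions $[K]\to\bZ_p$ with nonempty domain. Write $X\subseteq Y$ if $Y$ extends $X$. The group $\bZ_p$ acts freely on $\mathcal X$ by adding constants. The following is Ziegler's $\bZ_p$-Tucker lemma, in the form given by Meunier.

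\begin{theorem}[\cite{Zie02,Meu11}]\label{THM:Tucker}
Let $0\le\alpha\le\beta$ be integers. Suppose that $\lambda_1\colon\mathcal X\to\bZ_p$ and $\lambda_2\colon\mathcal X\to[\beta]$ satisfy
\begin{enumerate}[label=(\roman*)]
\item $\lambda_1(X+a)=\lambda_1(X)+a$ and $\lambda_2(X+a)=\lambda_2(X)$ for all $X\in\mathcal X$ and $a\in\bZ_p$,
\item if $X\subseteq Y$ and $\lambda_2(X)=\lambda_2(Y)\le\alpha$, then $\lambda_1(X)=\lambda_1(Y)$, and
\item if $X_1\subseteq\dots\subseteq X_p$ and $\lambda_2(X_1)=\dots=\lambda_2(X_p)>\alpha$, then $\lambda_1(X_1),\dots,\lambda_1(X_p)$ are not all distinct.
\end{enumerate}
Then $\alpha+(\beta-\alpha)(p-1)\ge K$.
\end{theorem}

\subsection{Entropy}

We write $\bH$ for Shannon entropy, with natural logarithms. Gibbs' inequality says that $\bH(X)\le-\bE\ln f(X)$ for every nonnegative function $f$ with $\sum_xf(x)\le1$. Inequality~\eqref{equ:CY} in the next proof is due to Chao--Yu~\cite{CY24}; we include the short argument.

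\begin{lemma}\label{LEMMA:entropy}
Let $q\ge3$. Suppose that $X_1,\dots,X_q$ take distinct values in a finite set, and that their joint distribution is invariant under permuting the coordinates. Then
\[
\exp\big(\bH(X_1,\dots,X_{q-1})-q\,\bH(X_1)\big)\le\frac{1}{\ee\binom{q-1}{2}}.
\]
\end{lemma}
\begin{proof}
Let $a_j\coloneqq\exp\bH(X_j\mid X_1,\dots,X_{j-1})$. Fix $j<q$ and let $p\coloneqq a_{j+1}/(1+a_{j+1})$. Using an independent coin, let $Y\coloneqq X_{j+1}$ with probability $p$, and $Y\coloneqq X_j$ otherwise. The pair $(X_j,Y)$ determines the coin, so
\[
\bH(Y\mid X_1,\dots,X_j)=-p\ln p-(1-p)\ln(1-p)+p\ln a_{j+1}=\ln(1+a_{j+1}).
\]
The left side is at most $\bH(Y\mid X_1,\dots,X_{j-1})=\ln a_j$. Hence
\begin{equation}\label{equ:CY}
a_j\ge a_{j+1}+1.
\end{equation}
It follows that $1\le a_j\le a_1-j+1$ for all $j\in[q]$. By the chain rule, the quantity to be bounded is
\[
\frac{a_1\cdots a_{q-1}}{a_1^q}\le\frac1{a_1}\prod_{j=0}^{q-2}\Big(1-\frac j{a_1}\Big)\le\frac1{a_1}\exp\Big(-\frac1{a_1}\binom{q-1}{2}\Big)\le\frac{1}{\ee\binom{q-1}{2}}.\qedhere
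\]
\end{proof}

\section{Proofs of Theorems~\ref{THM:main} and~\ref{THM:upper}}\label{SEC:proofs}

Let $V=V_1\cup\dots\cup V_k$ be a partition into nonempty sets, let $R$ be a graph on $[k]$, and let $\cL$ be a $q$-graph on $V$.
\begin{itemize}
\item $\cL$ is \textbf{$R$-partite} if the vertices of each edge lie in $q$ distinct parts whose indices form a clique of $R$.
\item $\cL$ is \textbf{$\rho$-sparse} if any $q$ distinct parts $V_{i_1},\dots,V_{i_q}$ span at most $\rho|V_{i_1}|\cdots|V_{i_q}|$ edges.
\item A \textbf{conflict} is a tuple $(x_1,\dots,x_{q-1},y,z)$ such that $y,z\in N_\cL(\{x_1,\dots,x_{q-1}\})$ and the parts containing $y$ and $z$ are adjacent in $R$.
\end{itemize}
The key proposition below is proved in Section~\ref{SEC:key}.

\begin{proposition}\label{PROP:key}
Let $q\ge3$, $\rho\in(0,1]$ and $n=|V|$. Suppose that $\cL$ is $R$-partite and $\rho$-sparse, and has at most $\xi n^{q+1}$ conflicts. Then
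\[
\frac{q!\,|\cL|}{n^q}\le\frac{\rho^{1/q}}{\ee\binom{q-1}{2}}+q\sqrt{\xi}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{THM:upper}]
Let $q\coloneqq r-1$, $G\coloneqq G_\cH$, and
\[
\gamma\coloneqq\frac{s^{-1/q}}{\ee\binom{q-1}{2}}<1,\qquad
\rho\coloneqq\frac{1+\varepsilon/5}{s},\qquad
\theta\coloneqq\frac{\varepsilon}{5q^2},\qquad
\eta\coloneqq\theta\Big(\frac{\varepsilon}{5q}\Big)^2.
\]
Apply Theorem~\ref{THM:FK} to $G$ with this $\eta$. Join distinct $i,j\in[k]$ in $R$ if $d_{ij}\ge\theta$.

Call a vertex \textbf{exceptional} if it lies in more than $\frac{\varepsilon}{5}\cdot\frac{n^q}{q!}$ edges of $\cH$ that are not cliques of $G$. By Fact~\ref{FACT:basic}(ii), there are at most $5r^4/\varepsilon$ exceptional vertices.

\begin{claim}\label{CLAIM:box}
If $u$ is not exceptional, then there are distinct $i_1,\dots,i_q\in[k]$ such that $L_\cH(u)$ has more than $\rho|V_{i_1}|\cdots|V_{i_q}|$ edges with one vertex in each of $V_{i_1},\dots,V_{i_q}$.
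\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:box}]
Suppose not. Let $\cL$ consist of the members of $L_\cH(u)$ whose vertices lie in distinct parts forming a clique of $R$. Then $\cL$ is $R$-partite and $\rho$-sparse.

Two independent uniform vertices lie in the same part with probability at most $2/k\le\theta$. With probability at most $\theta$ they form an edge of $G$ between distinct parts that are nonadjacent in $R$. Every member of $L_\cH(u)\setminus\cL$ that is a clique of $G$ contains a pair of one of these two kinds. Since $u$ is not exceptional, as $n\to\infty$ we get
\begin{equation}\label{equ:L-lower}
\frac{q!\,|\cL|}{n^q}\ge\gamma+\varepsilon-o(1)-\frac\varepsilon5-2\theta\binom q2\ge\gamma+\frac{3\varepsilon}{5}-o(1).
\end{equation}

For every $(q-1)$-set $D$, the set $I\coloneqq N_\cL(D)$ is independent in $G$, by Fact~\ref{FACT:basic}(i). Theorem~\ref{THM:FK} with $S=S'=I$ therefore gives
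\[
\theta\sum_{(i,j)\colon ij\in R}|I\cap V_i||I\cap V_j|\le\eta n^2.
\]
So $\cL$ has at most $(\eta/\theta)n^{q+1}$ conflicts. By Proposition~\ref{PROP:key},
\[
\frac{q!\,|\cL|}{n^q}\le\gamma\Big(1+\frac\varepsilon5\Big)+q\sqrt{\frac\eta\theta}\le\gamma+\frac{2\varepsilon}{5},
\]
which contradicts~\eqref{equ:L-lower}.
\end{proof}

Give each exceptional vertex its own color. Color every other vertex with a set $\{i_1,\dots,i_q\}$ supplied by Claim~\ref{CLAIM:box}. This uses at most $k^q+5r^4/\varepsilon=2^{O(r^9/\varepsilon^6)}$ colors.

Suppose that $s$ vertices of one edge receive the color $\{i_1,\dots,i_q\}$, and let $B\coloneqq|V_{i_1}|\cdots|V_{i_q}|\ge(n/2k)^q$. By Fact~\ref{FACT:basic}(iii), the union of their links contains at least
\[
s\rho B-\binom s2rn^{q-1}=\Big(1+\frac\varepsilon5\Big)B-\binom s2rn^{q-1}
\]
transversals of these $q$ parts. For large $n$ this exceeds $B$, which is impossible.
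\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
We first recover the estimate in~\eqref{equ:FF}. Let $\cH$ be $T_r$-free, and let $\cL$ consist of its edges that are cliques of $G_\cH$. Apply Proposition~\ref{PROP:key} with $q=r$, $\rho=1$, singleton parts and $R=G_\cH$. By Fact~\ref{FACT:basic}(i) there are no conflicts, so Fact~\ref{FACT:basic}(ii) gives $\pi(T_r)\le1/\big(\ee\binom{r-1}{2}\big)$. Theorem~\ref{THM:lower}(i) gives $\pi(T_r)\ge(1-O(1/r))\cdot2/(\ee r^2)$.

Theorem~\ref{THM:upper} with $s=r$ now yields
\[
\delta_\chi(T_r)\le\frac{r^{-1/(r-1)}}{\ee\binom{r-2}{2}}=\Big(1-\frac{\ln r}{r}+O\Big(\frac1r\Big)\Big)\pi(T_r).
\]
The lower bound on $\delta_\chi(\Sigma_r)$ follows from Theorem~\ref{THM:lower}(ii) and~\eqref{equ:FF}. Finally, $\delta_\chi(\Sigma_r)\le\delta_\chi(T_r)$ because $T_r\in\Sigma_r$.
\end{proof}

\section{Proof of Proposition~\ref{PROP:key}}\label{SEC:key}

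Given a probability vector $w=(w_1,\dots,w_k)$, a \textbf{$w$-random vertex} is obtained by choosing $i$ with probability $w_i$ and then choosing a uniform vertex of $V_i$. Let $P_\cL(w)$ be the probability that $q$ independent $w$-random vertices form an edge of $\cL$. Set
\[
\beta\coloneqq\frac{\rho^{1/q}}{\ee\binom{q-1}{2}}.
\]
We begin with the case in which $R$ is complete and there are no conflicts.

\begin{lemma}\label{LEMMA:exact}
Suppose that $\cL$ is $\rho$-sparse, each edge meets $q$ distinct parts, and each neighborhood $N_\cL(D)$ lies in a single part. Then $P_\cL(w)\le\beta$ for every $w$.
\end{lemma}
\begin{proof}
For a tuple $\vt=(t_1,\dots,t_q)$ of distinct indices, let $S(\vt)\subseteq V_{t_1}\times\dots\times V_{t_q}$ be the set of tuples that form edges. Let $\rho(\vt)\le\rho$ be its density, and let $\sigma_j(\vt)$ be the density of its projection omitting coordinate $j$. Then
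\[
P\coloneqq P_\cL(w)=\sum_{\vt}\rho(\vt)\,w_{t_1}\cdots w_{t_q}.
\]
We may assume that $P>0$. Let $X=(X_1,\dots,X_q)$ take the value $\vt$ with probability $\rho(\vt)w_{t_1}\cdots w_{t_q}/P$. This distribution is invariant under permuting the coordinates. Put $\Lambda\coloneqq-\bE\ln\rho(X)\ge\ln(1/\rho)$. By the definition of $X$ and Gibbs' inequality,
\begin{equation}\label{equ:lnP}
\ln P=\bH(X)-\Lambda+q\,\bE\ln w_{X_1}\le\bH(X)-\Lambda-q\,\bH(X_1).
\end{equation}

Fix $t_1,\dots,t_{q-1}$. Every neighborhood lies in one part, so as $t_q$ varies, the projections of the sets $S(\vt)$ to $V_{t_1}\times\dots\times V_{t_{q-1}}$ are pairwise disjoint. Hence $\sum_{t_q}\sigma_q(\vt)\le1$. Applying Gibbs' inequality conditionally, then symmetry, and then Theorem~\ref{THM:LW}, we obtain
\[
\bH(X_q\mid X_1,\dots,X_{q-1})\le-\bE\ln\sigma_q(X)=-\frac1q\,\bE\ln\prod_{j=1}^q\sigma_j(X)\le\frac{q-1}{q}\Lambda.
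\]
Together with~\eqref{equ:lnP}, this gives
\[
\ln P\le\bH(X_1,\dots,X_{q-1})-q\,\bH(X_1)-\frac{\Lambda}{q}.
\]
By Lemma~\ref{LEMMA:entropy}, the right side is at most $\ln\beta$.
\end{proof}

The general case follows from the symmetrization used for $\Sigma_r$ in~\cite{Sid87,FF89}, with a penalty for conflicts added to the objective.

\begin{proof}[Proof of Proposition~\ref{PROP:key}]
Let $Q(w)$ be the probability that $q+1$ independent $w$-random vertices form a conflict. The vertices of an edge, and also those of a conflict, lie in distinct parts that form a clique of $R$. So every monomial of $P_\cL$ and of $Q$ is squarefree and is supported on a clique of $R$.

Fix $\kappa>0$. Among the probability vectors maximizing $P_\cL-\kappa Q$, let $w$ have smallest support. If two indices $i,j$ of the support were nonadjacent, then $P_\cL-\kappa Q$ would be affine along transfers of weight between them, and we could make $w_i$ or $w_j$ vanish without loss. Hence the support is a clique.

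For a $(q-1)$-set $D$, define
\[
\nu_i(D)\coloneqq w_i\frac{|N_\cL(D)\cap V_i|}{|V_i|},\qquad
\nu(D)\coloneqq\sum_i\nu_i(D),\qquad
b(D)\coloneqq\nu(D)-\max_i\nu_i(D).
\]
Let $i(D)$ attain the maximum. Since $b(D)\le\nu(D)-\nu_i(D)$ for every $i$, we have
\[
b(D)^2\le\nu(D)b(D)\le\sum_{i\ne j}\nu_i(D)\nu_j(D).
\]
Now let $D$ consist of $q-1$ independent $w$-random vertices, and set all these quantities to zero if two of the vertices coincide. Because the support of $w$ is a clique, the expectation of the last sum is $Q(w)$. Thus $\bE\,b(D)\le\sqrt{Q(w)}$.

Obtain $\cL'$ from $\cL$ by deleting, for every $(q-1)$-set $D$, all edges $D+y$ with $y\notin V_{i(D)}$. Lemma~\ref{LEMMA:exact} applies to $\cL'$. A union bound over the position of $y$ gives
\[
P_\cL(w)\le P_{\cL'}(w)+q\,\bE\,b(D)\le\beta+q\sqrt{Q(w)}\le\beta+\kappa Q(w)+\frac{q^2}{4\kappa}.
\]
So the maximum of $P_\cL-\kappa Q$ is at most $\beta+q^2/(4\kappa)$. Evaluating at the vector $(|V_i|/n)_{i\in[k]}$, we get
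\[
\frac{q!\,|\cL|}{n^q}\le\beta+\kappa\xi+\frac{q^2}{4\kappa}.
\]
Taking the infimum over $\kappa>0$ completes the proof.
\end{proof}

\section{Preparations for the proof of Theorem~\ref{THM:lower}}\label{SEC:prep}

As in Hajnal's construction and its hypergraph versions~\cite{ES73,BBHLM16,GW26}, we attach a small hypergraph of large chromatic number to a large dense one. The dense one is a modified blowup of a constant weight code defined by a sum condition, as in~\cite{GS80}. Throughout this section and the next, $r$ is sufficiently large.

\subsection{The part of large chromatic number}

Let $p\ge2r$ be a prime, and let $K\ge1$ and $h\ge0$ be integers with $(r+1)h<K$. The vertices of the $r$-graph $\cU(K,h,p)$ are the partial functions $[K]\to\bZ_p$ that are undefined at no more than $h$ points. An $r$-set is an edge if it can be ordered as $u_1,\dots,u_r$ so that
\begin{equation}\label{equ:U}
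u_j(\omega)-u_i(\omega)=j-i\quad\text{whenever both values are defined.}
\end{equation}

\begin{lemma}\label{LEMMA:U}
The $r$-graph $\cU(K,h,p)$ is $\Sigma_r$-free and has chromatic number greater than $h/p$.
\end{lemma}
\begin{proof}
Suppose that $D+u$ and $D+u'$ are edges, and that $u\ne u'$ lie in a common edge. Choose $\omega$ at which all $r+1$ vertices of $D\cup\{u,u'\}$ are defined. By~\eqref{equ:U},
\[
u(\omega)-u'(\omega)\in\{\pm1,\dots,\pm(r-1)\}.
\]
The values of $D+u$ and of $D+u'$ at $\omega$ thus form two distinct intervals of $r$ consecutive residues with $r-1$ common elements. As $p\ge2r$, one interval is the other shifted by $1$. Hence $u(\omega)-u'(\omega)=\pm r$, a contradiction.

Now let $c$ be a coloring with colors in $[k]$ and no monochromatic edge. Let $\alpha\coloneqq K-h-1$. If the domain of $X\in\mathcal X$ has size at most $\alpha$, let $\lambda_2(X)$ be this size, and let $\lambda_1(X)$ be the value of $X$ at the least point of its domain. Otherwise $X$ is a vertex. We then let
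\[
\lambda_2(X)\coloneqq\alpha+\min_{a\in\bZ_p}c(X-a),
\]
and let $\lambda_1(X)$ be a value of $a$ attaining the minimum. Making this choice for one representative of each orbit and translating, we ensure condition (i) of Theorem~\ref{THM:Tucker}. Condition (ii) is clear.

If (iii) failed for $X_1\subseteq\dots\subseteq X_p$, then the vertices $X_i-\lambda_1(X_i)$ would all have the same color, and among them there would be a restriction of $X_p+a$ for every $a\in\bZ_p$. Those with $a\in\{1,\dots,r\}$ would form a monochromatic edge. So (iii) holds, and Theorem~\ref{THM:Tucker} with $\beta=\alpha+k$ gives $k(p-1)\ge h+1$.
\end{proof}

\subsection{The dense part}

Choose $t$ with $4r\le2^t<8r$, and set
\[
A\coloneqq\mathbb F_2^t,\qquad M\coloneqq\left\lceil\frac{r^2}{2^{t+1}}\right\rceil+1,\qquad \Gamma\coloneqq(\bZ_M\setminus\{0\})\times A,\qquad m\coloneqq|\Gamma|.
\]
Then
\begin{equation}\label{equ:par}
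m=\frac{r^2}{2}+O(r)\qquad\text{and}\qquad\frac r{16}\le M-1\le\frac{r-2}{7}.
\end{equation}
Let $W$ be a large set in which each vertex $x$ has a \textbf{type} $g(x)=(b(x),\va(x))\in\Gamma$, with all types equally frequent. We call $b(x)$ the \textbf{block} of $x$.

Each block $i$ will be given a \textbf{direction} $\ve_i\in A$. The block is \textbf{special} if $\ve_i\ne0$, and $N$ denotes the number of special blocks. The sets $\{(i,\va),(i,\va+\ve_i)\}$ partition $\Gamma$ into \textbf{cells}, of size two in special blocks and of size one elsewhere. A collection of vertices of $W$ is \textbf{rainbow} if their types lie in distinct cells.

Let $\cZ$ be the family of multisets $E$ of $r-1$ vertices of $W$ with $\sum_{x\in E}b(x)=0$. Let $\cU$ be a $\Sigma_r$-free $r$-graph on a set $U$ disjoint from $W$. Suppose that each $u\in U$ has a partial function $\Phi_u\colon\cZ\to A$ with the following properties.
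\begin{enumerate}[label=(P\arabic*)]
\item Let $E'$ be obtained from $E\in\cZ$ by replacing one vertex with a vertex of the same block $i$. If $\Phi_u(E)$ and $\Phi_u(E')$ are both defined, then their difference lies in $\{0,\ve_i\}$. If $\ve_i=0$, then they are both defined or both undefined.
\item If $u\ne u'$ lie in an edge of $\cU$, then $\Phi_u(E)\ne\Phi_{u'}(E)$ whenever both values are defined.
\item Let $x_1,\dots,x_{r-2}$ be independent uniform vertices of $W$, and let $i\coloneqq-\sum_jb(x_j)$. For each $u$, with probability at most $4/r$ do we have that $i\ne0$, $\ve_i=0$, and $\Phi_u(\{x_1,\dots,x_{r-2},x\})$ is undefined for $x$ in block $i$.
\end{enumerate}
By (P1), the event in (P3) does not depend on the choice of $x$. Define an $r$-graph $\cH$ on $U\cup W$ with three kinds of edges:
\begin{enumerate}[label=(E\arabic*)]
\item the rainbow $r$-subsets of $W$ whose types sum to zero in $\bZ_M\times A$,
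\item the sets $E+u$, where $u\in U$, $E\in\cZ$ is rainbow, and $\sum_{x\in E}\va(x)=\Phi_u(E)$, and
\item the edges of $\cU$.
\end{enumerate}

\begin{lemma}\label{LEMMA:H}
The $r$-graph $\cH$ is $\Sigma_r$-free and satisfies $\chi(\cH)\ge\chi(\cU)$. If $|W|$ is sufficiently large in terms of $r$ and $|U|$, and $n\coloneqq|U|+|W|$, then
\[
\delta(\cH)\ge\left(1-O\Big(\frac{N+1}{r}\Big)\right)\frac{2}{\ee r^2}\binom{n}{r-1}.
\]
\end{lemma}
\begin{proof}
The bound on $\chi(\cH)$ is clear. No edge contains two vertices of $W$ whose types lie in one cell, and only edges of $\cU$ contain two vertices of $U$. Let $v\ne v'$ belong to $N_\cH(D)$. We check that no edge contains both.
\begin{itemize}
\item If $D\subseteq W$ and $D\notin\cZ$, then $D+v$ and $D+v'$ are of kind (E1). So $v$ and $v'$ have the same type.
\item If $D\in\cZ$, then both edges are of kind (E2), because no vertex has block $0$. So $\Phi_v(D)=\Phi_{v'}(D)$, and (P2) applies.
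\item If $D$ meets both $U$ and $W$, then both edges are of kind (E2), with the same $u$. So $v$ and $v'$ have the same block $i$, and (P1) gives $\va(v)-\va(v')\in\{0,\ve_i\}$. Their types lie in one cell.
\item If $D\subseteq U$, then both edges belong to $\cU$, which is $\Sigma_r$-free.
\end{itemize}
Hence $\cH$ is $\Sigma_r$-free.

For the degrees, let $\zeta\coloneqq(N+1)/r$ and let $x_1,\dots,x_{r-2}$ be independent uniform vertices of $W$. Fix $v\in W$. By~\eqref{equ:par}, the types of $v,x_1,\dots,x_{r-2}$ are distinct with probability
\[
\prod_{j=1}^{r-2}\Big(1-\frac jm\Big)=\frac1\ee+O\Big(\frac1r\Big).
\]
The probability that two of them are distinct types from one cell is at most $r^2N2^t/m^2+r/m=O(\zeta)$. So $v,x_1,\dots,x_{r-2}$ are rainbow with probability at least $1/\ee-O(\zeta)$.

Let $z\coloneqq-g(v)-\sum_jg(x_j)$. Conditioning on all but one of the $x_j$ shows that $z\notin\Gamma$ with probability at most $1/(M-1)$. Similarly, $z$ lies in the cell of a given one of $v,x_1,\dots,x_{r-2}$ with probability at most $2/m$; here we leave unconditioned some $x_l$ other than the given vertex. Thus, with probability at least $1/\ee-O(\zeta)$, each of the $|W|/m$ vertices of type $z$ completes $\{v,x_1,\dots,x_{r-2}\}$ to an edge. It follows that
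\begin{equation}\label{equ:degree}
(r-1)!\,|L_\cH(v)|\ge\Big(\frac1\ee-O(\zeta)\Big)\frac{|W|^{r-1}}{m}.
\end{equation}

Now fix $u\in U$ and let $i\coloneqq-\sum_jb(x_j)$. Let $\mathcal E$ be the event that $i\ne0$, that none of the blocks $i,b(x_1),b(x_2)$ is special, and that $\phi\coloneqq\Phi_u(\{x_1,\dots,x_{r-2},x\})$ is defined for $x$ in block $i$. By~\eqref{equ:par} and (P3), $\mathcal E$ has probability $1-O(\zeta)$. On $\mathcal E$, the value $\phi$ does not depend on $x$, and we set
\[
z\coloneqq\Big(i,\ \phi-\sum_j\va(x_j)\Big).
\]
The cell of $z$ is a singleton. We bound the probability that $\mathcal E$ holds and $z=g(x_j)$ for a given $j$. This requires $b(x_j)=i$, which has probability at most $1/(M-1)$. Choose $l\in\{1,2\}\setminus\{j\}$, and condition on all blocks and on all vertices other than $x_l$. By (P1), this determines whether $\mathcal E$ holds and, if so, the value $\phi$. Since $\va(x_l)$ is still uniform, we have $z=g(x_j)$ with conditional probability at most $2^{-t}$. Summing over $j$ gives a total of at most $r/m=O(1/r)$.

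So, with probability at least $1/\ee-O(\zeta)$, every vertex of type $z$ completes $\{u,x_1,\dots,x_{r-2}\}$ to an edge of kind (E2). Hence~\eqref{equ:degree} also holds for $u$. The degree bound now follows from~\eqref{equ:par}.
\end{proof}

\section{Proof of Theorem~\ref{THM:lower}}\label{SEC:lower}

In both parts we take $\cU=\cU(K,h,p)$ with $h\coloneqq\lfloor K/r^2\rfloor$. We keep the notation $x_1,\dots,x_{r-2}$ and $i$ from (P3).

\begin{proof}[Proof of Theorem~\ref{THM:lower}(i)]
Let every direction be zero, so that $N=0$. Let $K\coloneqq\lfloor2^{r/17}\rfloor$. Choose a prime $p\in[2r,4r]$ and an injection $\iota\colon\bZ_p\to A$.

The numbers of vertices $x_j$ in the $M-1$ blocks are distributed as independent Poisson variables of mean $(r-2)/(M-1)\ge7$, conditioned on having sum $r-2$. The conditioning event has probability at least $1/r$, and each of these variables takes any given value with probability at most $1/2$. So the multiset $\{b(x_1),\dots,b(x_{r-2})\}$ takes any given value with probability at most $r2^{-r/16}$. Consequently, the multiset $\{b(x_1),\dots,b(x_{r-2}),i\}$ takes any given value with probability at most $r^22^{-r/16}\le1/K$.

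Distribute the possible values of the latter multiset among $K$ groups, always adding to a group of least total probability. Each group then has probability at most $2/K$. For $E\in\cZ$, let $\omega(E)\in[K]$ be the group containing the multiset of blocks of $E$, and put
\[
\Phi_u(E)\coloneqq\iota\big(u(\omega(E))\big)
\]
whenever $u(\omega(E))$ is defined. Property (P1) holds because $\omega(E)$ depends only on the blocks. Property (P2) follows from~\eqref{equ:U}. The probability in (P3) is at most $2h/K\le2/r^2$.

Lemma~\ref{LEMMA:H} gives the required degree bound. By Lemma~\ref{LEMMA:U}, $\chi(\cH)>h/p\ge2^{r/20}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:lower}(ii)]
We first choose the directions.

\begin{claim}\label{CLAIM:span}
There is a choice of directions with $N\le3t$ such that $\ve_{b(x_1)},\dots,\ve_{b(x_{r-2})}$ span $A$ with probability at least $1-2^{-t}$.
\end{claim}
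\begin{proof}[Proof of Claim~\ref{CLAIM:span}]
Choose $\ve_1,\dots,\ve_{3t}\in A$ independently and uniformly, and let all other directions be zero. For a nonzero linear functional $f$ on $A$, let $n_f$ be the number of blocks on whose direction $f$ equals $1$. Given the directions, $f$ vanishes on every $\ve_{b(x_j)}$ with probability
\[
\Big(1-\frac{n_f}{M-1}\Big)^{r-2}\le\ee^{-7n_f}.
\]
Averaging over the directions,
\[
\bE\sum_{f\ne0}\ee^{-7n_f}\le2^t\Big(\frac{1+\ee^{-7}}{2}\Big)^{3t}\le2^{-t}.
\]
So some choice works.
\end{proof}

Fix a prime $p\ge r^3$, and take $K$ so large that $h/p\ge k$. Give each $x\in W$ a pair $(\omega(x),\tau(x))\in[K]\times\bZ_p$, with all pairs equally frequent. For $u\in U$, define the \textbf{label} $\ell_u(x)$ to be the integer in $[r,p-r)$ congruent to $u(\omega(x))+\tau(x)$ modulo $p$. The label is undefined if $u(\omega(x))$ is undefined or if there is no such integer. For each $u$, this happens for a fraction at most $h/K+2r/p\le3/r^2$ of the vertices $x$. If $u_1,\dots,u_r$ is an edge ordered as in~\eqref{equ:U}, then
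\begin{equation}\label{equ:labels}
\ell_{u_j}(x)-\ell_{u_{j'}}(x)=j-j'
\end{equation}
as integers, whenever both labels are defined.

Fix a linear order on $W$, and let $E\in\cZ$. If the directions of the blocks meeting $E$ do not span $A$, leave $\Phi_u(E)$ undefined. Otherwise, let $(i_0,\dots,i_{t-1})$ be the lexicographically first tuple of blocks meeting $E$ whose directions form a basis of $A$. Let $y_c$ be the first vertex of $E$ in block $i_c$. If all the labels $\ell_u(y_c)$ are defined, put
\[
\Phi_u(E)\coloneqq\sum_{c=0}^{t-1}\operatorname{dig}_c\big(\ell_u(y_c)\big)\,\ve_{i_c},
\]
where $\operatorname{dig}_c(\ell)$ is the coefficient of $2^c$ in the binary expansion of $\ell$. If one of these labels is undefined, leave $\Phi_u(E)$ undefined.

Replacing a vertex of $E$ within its block leaves $(i_0,\dots,i_{t-1})$ unchanged, and it can change $y_c$ only if $i_c$ is that block. Since every $i_c$ is special, (P1) follows.

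For (P2), let $u\ne u'$ lie in an edge of $\cU$, and suppose that $\Phi_u(E)$ and $\Phi_{u'}(E)$ are defined. By~\eqref{equ:labels}, there is an integer $d$ with $0<|d|<r$ such that $\ell_u(y_c)-\ell_{u'}(y_c)=d$ for every $c$. Let $2^c$ be the largest power of $2$ dividing $d$. Then $c<t$, and
\[
\operatorname{dig}_c(\ell_u(y_c))\ne\operatorname{dig}_c(\ell_{u'}(y_c)).
\]
The vectors $\ve_{i_0},\dots,\ve_{i_{t-1}}$ form a basis, so $\Phi_u(E)\ne\Phi_{u'}(E)$.

If the event in (P3) occurs, then either the directions of $x_1,\dots,x_{r-2}$ fail to span $A$, or some $\ell_u(x_j)$ is undefined. By Claim~\ref{CLAIM:span}, this has probability at most $2^{-t}+3/r\le4/r$.

Since $N\le3t=O(\ln r)$, Lemmas~\ref{LEMMA:U} and~\ref{LEMMA:H} complete the proof.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

\L uczak~\cite{Luc06} strengthened Thomassen's theorem: triangle-free graphs with minimum degree at least $(1/3+\varepsilon)n$ map homomorphically to triangle-free graphs of bounded order. The corresponding statement for $\Sigma_r$ fails at every degree below the Tur\'an density as soon as $r\ge5$. This extends Pikhurko's observation for $r\in\{5,6\}$, and it is the reason for measuring structure by the chromatic number in Theorem~\ref{THM:main}.

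\begin{proposition}\label{PROP:hom}
Let $r\ge5$, $k\ge1$ and $\varepsilon>0$. There are $\Sigma_r$-free $r$-graphs of arbitrarily large order $n$, with minimum degree at least $(\pi(\Sigma_r)-\varepsilon)\binom{n}{r-1}$, that have no homomorphism to a $\Sigma_r$-free $r$-graph on at most $k$ vertices.
\end{proposition}
\begin{proof}
In this proof, implied constants may depend on $r$, $k$ and $\varepsilon$. Let $\lambda(F)$ be the maximum of $\sum_{E\in F}\prod_{v\in E}w_v$ over probability vectors $w$. The Steiner system $S(4,5,11)$ has $\lambda\ge66/11^5>5^{-5}$. Adding $r-5$ common vertices to its edges gives a $\Sigma_r$-free $r$-graph with $\lambda>r^{-r}$. So we may choose a $\Sigma_r$-free $F$ with
\[
r!\lambda(F)>\max\{\pi(\Sigma_r)-\varepsilon,\ r!/r^r\}.
\]
Restrict $F$ to the support of an optimal weighting $w$ of smallest support. Then $F$ has more than $r$ vertices, every pair of vertices lies in an edge, and all weighted degrees are equal (see~\cite{FR84}). Since $F$ is $\Sigma_r$-free, no two of its edges share $r-1$ vertices. The $n$-vertex blowup of $F$ with proportions $w$ has minimum degree $(r!\lambda(F)+o(1))\binom{n}{r-1}$, and each of its neighborhoods lies in one class.

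Choose $E\in F$, $y\in E$ and $x\notin E$, and let $E'\coloneqq(E\setminus\{y\})+x$. Add to the blowup $cn$ random transversals of the classes of $E'$, where $c$ is a large integer constant. With high probability no two new edges share $r-1$ vertices. By a union bound, also with high probability, every choice of a $1/k$ fraction of each class of $E'$ spans a new edge. Delete the $O(n^2)$ old edges that share $r-1$ vertices with a new edge. The result is $\Sigma_r$-free and has the required minimum degree.

Given a homomorphism to an $r$-graph on at most $k$ vertices, pick a largest fiber in each class. These fibers yield a homomorphism from $F\cup\{E'\}$ to the target, which is injective because every pair of vertices lies in an edge. The images of $E$, $E'$ and an edge through $\{x,y\}$ form a member of $\Sigma_r$.
\end{proof}

Our results leave the following question open.

\begin{problem}
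Does $\dfrac{r}{\ln r}\Big(1-\dfrac{\delta_\chi(T_r)}{\pi(T_r)}\Big)$ converge as $r\to\infty$? If so, what is the limit?
\end{problem}

By~\eqref{equ:FF}, the degree in Theorem~\ref{THM:upper} drops below the Tur\'an density, for large $r$ and small $\varepsilon$, once $s$ exceeds a suitable absolute constant. The case $s=2$ would give a partition into boundedly many classes, each meeting every edge at most once. This would be the closest analogue of the $3$-partite conclusion in~\cite{LRW24}, but our bound is too weak to provide it.

\begin{problem}
For which $r$ is there an $\varepsilon>0$ such that every $n$-vertex $T_r$-free $r$-graph with minimum degree at least $(\pi(T_r)-\varepsilon)\binom{n}{r-1}$ has such a partition?
\end{problem}

\begin{thebibliography}{BBHLM16}\small

\bibitem[ABGKM13]{ABGKM13} P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa, and R.~Morris. The chromatic thresholds of graphs. \emph{Adv. Math.}, 235:261--295, 2013.

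\bibitem[AES74]{AES74} B.~Andr\'asfai, P.~Erd\H{o}s, and V.~T. S\'os. On the connection between chromatic number, maximal clique and minimal degree of a graph. \emph{Discrete Math.}, 8:205--218, 1974.

\bibitem[BBHLM16]{BBHLM16} J.~Balogh, J.~Butterfield, P.~Hu, J.~Lenz, and D.~Mubayi. On the chromatic thresholds of hypergraphs. \emph{Combin. Probab. Comput.}, 25:172--212, 2016.

\bibitem[Bol74]{Bol74} B.~Bollob\'as. Three-graphs without two triples whose symmetric difference is contained in a third. \emph{Discrete Math.}, 8:21--24, 1974.

\bibitem[CY24]{CY24} T.-W. Chao and H.-H.~H. Yu. Kruskal--Katona-type problems via the entropy method. \emph{J. Combin. Theory Ser. B}, 169:480--506, 2024.

\bibitem[ES73]{ES73} P.~Erd\H{o}s and M.~Simonovits. On a valence problem in extremal graph theory. \emph{Discrete Math.}, 5:323--334, 1973.

\bibitem[FF83]{FF83} P.~Frankl and Z.~F\"uredi. A new generalization of the Erd\H{o}s--Ko--Rado theorem. \emph{Combinatorica}, 3:341--349, 1983.

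\bibitem[FF89]{FF89} P.~Frankl and Z.~F\"uredi. Extremal problems whose solutions are the blowups of the small Witt-designs. \emph{J. Combin. Theory Ser. A}, 52:129--147, 1989.

\bibitem[FK99]{FK99} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19:175--220, 1999.

\bibitem[FR84]{FR84} P.~Frankl and V.~R\"odl. Hypergraphs do not jump. \emph{Combinatorica}, 4:149--159, 1984.

\bibitem[GS80]{GS80} R.~L. Graham and N.~J.~A. Sloane. Lower bounds for constant weight codes. \emph{IEEE Trans. Inform. Theory}, 26:37--43, 1980.

\bibitem[GW26]{GW26} L.~Gishboliner and L.~Wei. A characterization of uniform hypergraphs having chromatic threshold $0$. arXiv:2612.14146, 2026.

\bibitem[LMR23]{LMR23} X.~Liu, D.~Mubayi, and C.~Reiher. A unified approach to hypergraph stability. \emph{J. Combin. Theory Ser. B}, 158:36--62, 2023.

\bibitem[LRW24]{LRW24} X.~Liu, S.~Ren, and J.~Wang. Andr\'asfai--Erd\H{o}s--S\'os theorem for the generalized triangle. arXiv:2410.20832, 2024.

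\bibitem[\L uc06]{Luc06} T.~\L uczak. On the structure of triangle-free graphs of large minimum degree. \emph{Combinatorica}, 26:489--493, 2006.

\bibitem[LW49]{LW49} L.~H. Loomis and H.~Whitney. An inequality related to the isoperimetric inequality. \emph{Bull. Amer. Math. Soc.}, 55:961--962, 1949.

\bibitem[Meu11]{Meu11} F.~Meunier. The chromatic number of almost stable Kneser hypergraphs. \emph{J. Combin. Theory Ser. A}, 118:1820--1828, 2011.

\bibitem[NY17]{NY17} S.~Norin and L.~Yepremyan. Tur\'an number of generalized triangles. \emph{J. Combin. Theory Ser. A}, 146:312--343, 2017.

\bibitem[Pik08]{Pik08} O.~Pikhurko. An exact Tur\'an result for the generalized triangle. \emph{Combinatorica}, 28:187--208, 2008.

\bibitem[Sid87]{Sid87} A.~F. Sidorenko. The maximal number of edges in a homogeneous hypergraph containing no prohibited subgraphs. \emph{Math. Notes}, 41:247--259, 1987.

\bibitem[Tho02]{Tho02} C.~Thomassen. On the chromatic number of triangle-free graphs of large minimum degree. \emph{Combinatorica}, 22:591--596, 2002.

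\bibitem[Zie02]{Zie02} G.~M. Ziegler. Generalized Kneser coloring theorems with combinatorial proofs. \emph{Invent. Math.}, 147:671--691, 2002.

\end{thebibliography}
\end{document}
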